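\documentclass{scrartcl}

\usepackage[top=2.5cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amssymb, amsthm, mathtools}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\bm}{{\mathbf{m}}}
\newcommand{\bh}{{\mathbf{h}}}
\newcommand{\bJ}{{\mathbf{J}}}
\newcommand{\bx}{{\mathbf{x}}}
\newcommand{\mean}[1]{\langle #1 \rangle}

\begin{document}
\title{\raggedright An elementary proof of the mean-field equations for Ising ferromagnets\vspace{-.3cm}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\minisec{Abstract} We give a short proof of the theorem of Brennecke and von Soosten that the magnetizations of a finite Ising ferromagnet in a positive field approximately solve the mean-field equations. Taylor's formula bounds the error by a single covariance, and an induction on the number of bonds bounds that covariance using only Griffiths' inequalities. The resulting estimate is stronger than the original one, since it has no logarithm and does not involve the row sums of the interaction. We include an application to vanishing external fields.
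\bigskip

\section{Introduction}
This note concerns spins $\sigma \in \{-1,1\}^N$ with energy
\begin{equation}\label{eq:ham}
H(\sigma) = -\frac12 \sum_{ij} J_{ij}\sigma_i\sigma_j - \sum_i h_i \sigma_i, \qquad J_{ij} = J_{ji} \geq 0, \qquad h_i \geq 0.
\end{equation}
We write $Z = \sum_\sigma e^{-H(\sigma)}$ for the partition function, $\mean{f} = Z^{-1}\sum_\sigma f(\sigma)e^{-H(\sigma)}$ for Gibbs averages, and $m_i = \mean{\sigma_i}$ for the magnetizations. The diagonal couplings $J_{ii}$ have no effect on these averages, but we allow them to be nonzero, as they are in the Curie-Weiss model $J_{ij} = \beta/N$.

Mean-field theory replaces the field felt by each spin with its average. In terms of $\bm = (m_i)$, $\bh = (h_i)$, and $\bJ = (J_{ij})$, it predicts that $\bm \approx \tanh(\bh + \bJ\bm)$ entry by entry. Brennecke and von Soosten~\cite[Thm.\,1.1]{BvS} justified this prediction by proving
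\begin{equation}\label{eq:bvs}
\|\bm - \tanh(\bh + \bJ\bm)\|_\infty \le \frac{\|\bJ\|_{1,\infty}}{\hat{\bh}} \left(3 + \|\bJ\|_{\infty,\infty} + \log\left(1 + \frac{\|\bJ\|_{\infty,\infty}}{\hat{\bh}}\right)\right),
\end{equation}
where
\[\hat{\bh} = \min_i h_i, \qquad \|\bJ\|_{1,\infty} = \max_{ij} J_{ij}, \qquad \|\bJ\|_{\infty,\infty} = \max_j \sum_i J_{ij}.\]
Their argument derives bounds on first and second derivatives of $\bm$ from the Lee-Yang theorem and the integral representation of Herglotz functions. It then integrates a perturbed transport equation along approximate characteristics. We will prove the following sharper statement without any of these tools.

\begin{theorem}\label{thm:main} Suppose that $\hat{\bh} > 0$ and set $\epsilon_i = \max_j J_{ij}/h_j$. Then, for every $i$,
\[\left|m_i - \tanh\left(h_i + (\bJ\bm)_i\right)\right| \le 3\epsilon_i m_i.\]
In particular,
\[\|\bm - \tanh(\bh + \bJ\bm)\|_\infty \le \frac{3\|\bJ\|_{1,\infty}}{\hat{\bh}}.\]
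\end{theorem}

Theorem~\ref{thm:main} contains~\eqref{eq:bvs} in full. Indeed, the two omitted terms are non-negative, and when $\hat{\bh} = 0$ either the right hand side of~\eqref{eq:bvs} is infinite or $\bJ = 0$ and the mean-field equations hold exactly. The factor $m_i$ makes our bound a relative one, which will be useful in Section~\ref{sec:application}.

Among earlier results, Thompson~\cite{Thompson} showed that the mean-field magnetization is an upper bound for the true one. Convergence to the mean-field value in high dimensions was proved in~\cite{BKLS}, and Chatterjee~\cite[Sec.\,3.4]{Chatterjee} obtained mean-field equations for conditional averages under general interactions. Like Chatterjee, we start from Callen's identity~\cite{Callen}. The idea of measuring the failure of mean-field theory by the covariance between a spin and its neighbors appears in the work of Biskup and Chayes~\cite{BC}, where that covariance is controlled by infrared bounds.

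Our proof rests on two observations. The first is that $|\tanh''| \le 2\tanh'$, which bounds the cost of moving a Gibbs average inside the $\tanh$ by twice the covariance of a spin with its own local field. The second is that the required bound on this covariance, Lemma~\ref{thm:cov}, follows by deleting one bond at a time. The inequality in that lemma is not new. It is a standard consequence of the GHS inequality~\cite{GHS}, and a version of it is deduced from the Lee-Yang theorem in~\cite[Lem.\,2.1]{BvS}. The point of our induction is that it needs neither result. It was suggested by the random walk arguments for correlation inequalities in~\cite{Aizenman, BFS}. Combining bond deletion with Griffiths' inequalities is also a known way to bound magnetizations from above (see~\cite[Sec.\,4]{CDKP} and~\cite[Lem.\,2.1]{Pei}).

Section~\ref{sec:proof} contains the complete proof of Theorem~\ref{thm:main}. In Section~\ref{sec:application}, we use the theorem to determine how weak a field can be while still selecting the positive phase.

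\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
The only facts about ferromagnets that we need are Griffiths' inequalities~\cite{Griffiths, KS}. With $\sigma_A = \prod_{j \in A}\sigma_j$, they state that every model of the form~\eqref{eq:ham} satisfies
\[\mean{\sigma_A} \geq 0, \qquad \mean{\sigma_A\sigma_B} \geq \mean{\sigma_A}\mean{\sigma_B}\]
for all $A, B \subset \{1, \dots, N\}$.\footnote{For completeness, here is the usual proof~\cite{Ginibre}. The power series of $\sigma_A e^{-H(\sigma)}$ is a non-negative combination of monomials, each of which sums over $\sigma$ to $0$ or $2^N$. This gives the first inequality. For the second, write an independent copy of $\sigma$ as an entrywise product $\tau\sigma$ to get
\[Z^2\left(\mean{\sigma_A\sigma_B} - \mean{\sigma_A}\mean{\sigma_B}\right) = \sum_\tau (1 - \tau_B)\sum_\sigma \sigma_A\sigma_B \, e^{-H(\sigma) - H(\tau\sigma)}.\]
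For fixed $\tau$, the energy $H(\sigma) + H(\tau\sigma)$ has couplings $J_{ij}(1 + \tau_i\tau_j) \geq 0$ and fields $h_i(1 + \tau_i) \geq 0$, so the inner sum is non-negative by the first inequality.}
For $k \neq l$, the derivative of $m_j$ with respect to $J_{kl} = J_{lk}$ is $\mean{\sigma_j\sigma_k\sigma_l} - \mean{\sigma_j}\mean{\sigma_k\sigma_l}$. Hence the magnetizations are non-negative and cannot increase when a coupling is set to zero.

\begin{lemma}\label{thm:cov} Let $\epsilon \geq 0$ and $X = \sum_j s_j\sigma_j$ with $0 \le s_j \le \epsilon h_j$ for all $j$. Then, for every $k$,
\[\mean{\sigma_k X} \le m_k\left(\mean{X} + \epsilon\right).\]
\end{lemma}
\begin{proof} Call a pair of distinct sites $k, l$ a bond if $J_{kl} > 0$. Keeping $\bh$, $X$, and $\epsilon$ fixed, we prove the claim for all $k$ simultaneously by induction on the number of bonds.

If $k$ belongs to no bond, then $\sigma_k$ is independent of the other spins and $m_k = \tanh h_k$. Since $h_k \le \sinh h_k \cosh h_k$, we have
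\[\mean{\sigma_k X} - m_k\mean{X} = \frac{s_k}{\cosh^2 h_k} \le \frac{\epsilon h_k}{\cosh^2 h_k} \le \epsilon m_k.\]
In particular, this settles the base case.

Otherwise, choose a bond $k, l$ and let primes refer to the model with $J_{kl} = J_{lk}$ set to zero. The identity $\sigma_k e^{J_{kl}\sigma_k\sigma_l} = \sigma_k\cosh J_{kl} + \sigma_l\sinh J_{kl}$ shows that every function $f$ satisfies
\[\mean{\sigma_k f} = a\mean{\sigma_k f}' + b\mean{\sigma_l f}', \qquad a = \frac{Z'}{Z}\cosh J_{kl} \geq 0, \qquad b = \frac{Z'}{Z}\sinh J_{kl} \geq 0.\]
We use this with $f = X$, apply the induction hypothesis at $k$ and $l$, and use it again with $f = 1$ to obtain
\[\mean{\sigma_k X} \le (a m_k' + b m_l')\left(\mean{X}' + \epsilon\right) = m_k\left(\mean{X}' + \epsilon\right).\]
The claim follows because $m_k \geq 0$ and $\mean{X}' \le \mean{X}$ by Griffiths' inequalities.
\end{proof}

To prove the theorem, we fix $i$ and set
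\[X = \sum_{j \neq i} J_{ij}\sigma_j, \qquad Y = h_i + X, \qquad y = \mean{Y}.\]
Given all other spins, the conditional mean of $\sigma_i$ is $\tanh Y$. This yields Callen's identities
\begin{equation}\label{eq:callen}
\mean{\tanh Y} = m_i, \qquad \mean{(Y - y)\tanh Y} = \mean{(Y - y)\sigma_i} = \mean{\sigma_i X} - m_i\mean{X}.
\end{equation}
Since $|\tanh''| = 2\,|\tanh|\tanh' \le 2\tanh'$, Taylor's formula gives the pointwise bound
\[\left|\tanh Y - \tanh y - (Y - y)\tanh'(y)\right| = \left|\int_y^Y \! (Y - t)\tanh''(t) \, dt\right| \le 2(Y - y)(\tanh Y - \tanh y).\]
When we take Gibbs averages, the constant multiples of $Y - y$ drop out of both sides. Thus~\eqref{eq:callen} and Lemma~\ref{thm:cov} with $\epsilon = \epsilon_i$ imply
\begin{equation}\label{eq:offdiag}
|m_i - \tanh y| \le 2\left(\mean{\sigma_i X} - m_i\mean{X}\right) \le 2\epsilon_i m_i.
\end{equation}
It remains to restore the diagonal term in $h_i + (\bJ\bm)_i = y + J_{ii}m_i$. We have $y \geq h_i$, and on $[h_i, \infty)$ the derivative of $\tanh$ is at most $1/\cosh^2 h_i \le 1/h_i$. Therefore
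\[0 \le \tanh(y + J_{ii}m_i) - \tanh y \le \frac{J_{ii}m_i}{h_i} \le \epsilon_i m_i.\]
Together with~\eqref{eq:offdiag}, this proves the first assertion of Theorem~\ref{thm:main}. The second follows from $m_i \le 1$ and $\epsilon_i \le \|\bJ\|_{1,\infty}/\hat{\bh}$. \qed

\section{An application}\label{sec:application}
Consider a sequence of models with $\hat{\bh} > 0$ that obeys the low-temperature condition of~\cite[Sec.\,3]{BvS}. This means that there is a fixed $\alpha > 1$ such that every vector $\bx \geq 0$ has an entry with $(\bJ\bx)_i \geq \alpha x_i$. It was shown there that $\max_i m_i$ stays away from zero if $\|\bJ\|_{1,\infty} \to 0$, the row sums of $\bJ$ are bounded, and $\hat{\bh} = \|\bJ\|_{1,\infty}^{1/2 - \delta}$. We only need to assume that
\[\epsilon = \|\bJ\|_{1,\infty}/\hat{\bh} \to 0.\]
Choose $i$ with $(\bJ\bm)_i \geq \alpha m_i$, and note that $m_i \geq \tanh h_i > 0$ by Griffiths' inequalities. Theorem~\ref{thm:main} gives
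\[\frac{\tanh(\alpha m_i)}{m_i} \le \frac{\tanh\left(h_i + (\bJ\bm)_i\right)}{m_i} \le 1 + 3\epsilon.\]
The function $\tanh(\alpha x)/x$ is strictly decreasing for $x > 0$ and equals $1$ at the positive solution $m^*(\alpha)$ of $x = \tanh(\alpha x)$. Consequently,
\begin{equation}\label{eq:positive}
\liminf_{N \to \infty} \max_i m_i \geq m^*(\alpha) > 0.
\end{equation}

In the Curie-Weiss model with $\beta > 1$ and $h_i = h > 0$, all magnetizations have a common value $m$, and we may take $\alpha = \beta$ and $\epsilon = \beta/(Nh)$. If $h \to 0$ and $Nh \to \infty$, every limit point of $m$ solves $x = \tanh(\beta x)$ by Theorem~\ref{thm:main}, so~\eqref{eq:positive} forces $m \to m^*(\beta)$. This covers the fields $h = N^{-1+\delta}$ with $0 < \delta < 1$ that are discussed without proof at the end of~\cite{BvS}. The scale $N^{-1}$ cannot be lowered, since $e^{-H(\sigma)} \le e^{2Nh}e^{-H(-\sigma)}$ implies $m \le \tanh(Nh)$.

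\end{document}
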